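\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\newcommand{\bibspace}{\vspace{1ex}\noindent}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hi}{\mathsf{H}}
\newcommand{\lo}{\mathsf{L}}
\begin{document}
\begin{center}
\Large
\textbf{The local share of reality\\ in weakly entangled states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bell's theorem forbids a local explanation of all runs of an
experiment on an entangled pure state. It may leave room for a local
explanation of some of them, and the largest such fraction is called
the local content. Apart from states where it vanishes, the local
content of an entangled bipartite pure state has so far been determined
only for projective measurements on two qubits. This paper determines
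it asymptotically, for arbitrary measurements and uniformly in the
dimension, for all pure states close to a product. If $S$ is the sum
of the Schmidt amplitudes, the local content tends to $S^2(2-S)^2$ for
$S\le2$ and to zero otherwise. An explicit local model attains this
value and an explicit Bell test shows that no model does better. The
local content of many weakly entangled pairs follows.

\selectlanguage{french}
\begin{center}
\textbf{R\'esum\'e}
\end{center}

\vspace{-1ex}
Le contenu local d'un \'etat est la plus grande fraction des essais
qui admette une explication locale. Cet article en donne la valeur
asymptotique, pour des mesures quelconques et uniform\'ement en la
dimension, pour tous les \'etats purs proches d'un produit. Si $S$ est
la somme des amplitudes de Schmidt, le contenu local tend vers
$S^2(2-S)^2$ pour $S\le2$, et vers z\'ero sinon. On en d\'eduit le
contenu local d'un grand nombre de paires faiblement intriqu\'ees.
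\end{abstract}
\selectlanguage{english}

\section{Introduction}
When two distant events are correlated, the classical physicist looks
for a cause in their common past. Albert Einstein, Boris Podolsky and
Nathan Rosen thought that quantum correlations would eventually be
understood in this way. Some thirty years later, John Bell showed that
they cannot.\footnote{Einstein \emph{et al.} (1935); Bell (1964).}

In his survey of what quantum theory does to the notion of reality,
Louis Marchildon lists five conceivable explanations of the
correlations of the singlet state: local hidden parameters, an
instantaneous influence, complete determinism, backward causation, and
a statistical accident.\footnote{Marchildon (2019), sections~7 and~8.}
Bell's work removes the first, and the survey concludes that a
nonlocal character of reality is hard to escape.

That conclusion is qualitative, and it rests on one very special
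state. For another state, local parameters might account for most runs
of an experiment, and one of the other explanations would be needed
only for the rest. The question is especially natural when the state
is almost a product. Should reality not then be almost local? We will
see that this need not be so. We will also compute, in the limit of
weak entanglement and in any dimension, the fraction of runs for which
the first explanation can be kept.

Section~2 defines this fraction, recalls what is known about it and
states the result. The proof has two halves: a local model, built in
section~3, and a Bell test, built in section~4. Section~5 applies the
result to collections of weakly entangled pairs, and section~6
discusses its scope.

\section{The local content}
Two distant observers, Alice and Bob, share a pure state of two
finite-dimensional systems. In Schmidt form,
\begin{equation}
|\Psi\rangle=\sum_{j=0}^{N}s_j|j\rangle|j\rangle,
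\qquad s_0\ge s_1\ge\dots\ge s_N>0,\qquad N\ge1 .
\end{equation}
We set
\begin{equation}
\kappa_j=\frac{s_j}{s_0},\qquad
\sigma=\sum_{j=1}^N\kappa_j,\qquad
\delta=\Bigl(\sum_{j=1}^N\kappa_j^2\Bigr)^{1/2}.
\end{equation}
Since $s_0^2=1/(1+\delta^2)$, the number $\delta$ is the tangent of
the angle between $|\Psi\rangle$ and the nearest product state. By
\emph{weak entanglement} we mean that $\delta$ is small. This puts no
restriction on $\sigma$, because $N$ may be large.

\subsubsection*{Definition}
A measurement is a finite family of positive operators that sum to the
identity.\footnote{This is a POVM. By Naimark's theorem it is the same
thing as a projective measurement on the system and a local ancilla.}
Give each observer a finite list of measurements, and let $P(a,b|x,y)$
be the quantum probability of outcomes $a,b$ for choices $x,y$. A
distribution is \emph{local} if it has the form
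\begin{equation}
P_L(a,b|x,y)=\int\mu(d\lambda)\,A(a|x,\lambda)\,B(b|y,\lambda),
\end{equation}
where $\mu$, $A$ and $B$ are probability distributions. Equivalently,
it is a mixture of \emph{deterministic strategies}, each of which
assigns an outcome to every measurement on the two lists. Following
Elitzur, Popescu and Rohrlich,\footnote{Elitzur \emph{et al.} (1992).}
we look for the largest $q$ such that some local distribution
satisfies
\begin{equation}
q\,P_L(a,b|x,y)\le P(a,b|x,y)\qquad\text{for all }a,b,x,y .
\label{dom}
\end{equation}
A fraction $q$ of the runs can then be ascribed to local parameters.
The remainder $P-qP_L$ is nonnegative and permits no signalling. The
\emph{local content} $\LC(\Psi)$ is the infimum of this largest $q$
over all finite lists.

\subsubsection*{Earlier results}
The local content of the singlet is zero, as is that of every
maximally entangled state.\footnote{Elitzur \emph{et al.} (1992);
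Barrett \emph{et al.} (2006).} For the two-qubit state
$\cos\theta|00\rangle+\sin\theta|11\rangle$, with $\theta\le\pi/4$ and
with measurements restricted to projective ones, it equals
$\cos2\theta$. This was established by Portmann, Branciard and Gisin,
after work of Scarani, and Renner and Quintino later gave an
independent proof.\footnote{Scarani (2008); Portmann \emph{et al.}
(2012); Renner and Quintino (2023).} Portmann and his collaborators
asked what happens in higher dimensions, and whether the nonlocal
fraction still grows with entanglement there.

Scarani had obtained a numerical lower bound for a family of qutrit
states. The closest work to ours is the recent one of Renner, Lobo,
Konderak, Augusiak and Ac\'{\i}n.\footnote{Renner \emph{et al.}
(2026).} They give sufficient conditions for the local content to
vanish, show that it is positive for certain states in every
dimension, and prove that it vanishes for sufficiently many copies of
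any entangled pure state. To our knowledge, no value strictly between
0 and 1 has been determined, even asymptotically, for pure states of
Schmidt rank greater than two.

\subsubsection*{The result}
Write $r_+=\max(r,0)$ and $F(\sigma)=[(1-\sigma^2)_+]^2$. We will
prove the following statement.

\medskip\noindent
\emph{For every bipartite pure state with $0<\delta\le1$, whatever its
dimension and its Schmidt spectrum,}
\begin{equation}
F(\sigma)-17\,\delta^{1/7}\;\le\;\LC(\Psi)\;\le\;
F(\sigma)+\delta\Bigl(13+4\ln\frac1\delta\Bigr).
\label{main}
\end{equation}
\emph{The lower bound is achieved by a single local model that works
for all measurements at once.}

\medskip
The result can be expressed through the sum $S=\sum_js_j=s_0(1+\sigma)$
of the Schmidt amplitudes. Since $1-s_0\le\delta^2/2$, the numbers
$\min(\sigma,1)$ and $\min(S-1,1)$ differ by at most $\delta^2$. Hence
\begin{equation}
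\LC(\Psi)=\bigl[S\,(2-S)_+\bigr]^2+o(1),
\label{law}
\end{equation}
where the error tends to zero uniformly as $s_0\to1$.

\section{The local model}
This section proves the left-hand inequality in~(\ref{main}). Put
\begin{equation}
\varepsilon=3\,\delta^{1/7},\qquad \tau=\sigma^2+\varepsilon .
\end{equation}
If $1-\sigma^2\le3\varepsilon$, then $F(\sigma)\le9\delta^{1/7}$ and
there is nothing to prove. We therefore assume
$1-\sigma^2>3\varepsilon$, so that $\tau+\varepsilon<1-\varepsilon$.

We will attach a vector to each outcome. The model has two hidden
parameters. The first deals with the lengths of these vectors and
fixes the weight of the model. The second deals with their directions
and costs almost nothing.

\subsubsection*{Outcomes as vectors}
Measurement operators can be compressed to the support of the state
and split into operators of rank one. Regrouping the outcomes
afterwards preserves~(\ref{dom}). So let Alice's operators be
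$|e_a\rangle\langle e_a|$ and Bob's $|e'_b\rangle\langle e'_b|$. We
leave the labels $x,y$ implicit.

Let $m_a=|\langle e_a|0\rangle|^2$ and
$m'_b=|\langle e'_b|0\rangle|^2$. The model never produces an outcome
for which this number is zero. For the others, define vectors
$u_a,u'_b\in\mathbb{C}^N$ by
\begin{equation}
u_{a,j}=\sqrt{\kappa_j}\,
\frac{\langle e_a|j\rangle}{\langle e_a|0\rangle},\qquad
\overline{u'_{b,j}}=\sqrt{\kappa_j}\,
\frac{\langle e'_b|j\rangle}{\langle e'_b|0\rangle}.
\end{equation}
We view $\mathbb{C}^N$ as $\mathbb{R}^{2N}$, with scalar product
$u\cdot u'=\operatorname{Re}\sum_ju_j\overline{u'_j}$. The Born rule
gives
\begin{equation}
P(a,b)=s_0^2m_am'_b\Bigl|1+\sum_ju_{a,j}\overline{u'_{b,j}}\Bigr|^2
\ge s_0^2m_am'_b\,(1+u_a\cdot u'_b)^2 .
\label{born}
\end{equation}
From $\sum_a|e_a\rangle\langle e_a|=I$ we obtain, for every unit
vector $h\in\mathbb{C}^N$,
\begin{equation}
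\sum_am_a=1,\qquad \sum_am_a|u_a|^2\le\sigma,\qquad
\sum_am_a(h\cdot u_a)^2\le\delta .
\label{mom}
\end{equation}
For the last relation, note that the sum is at most
$\sum_a|\langle e_a|\phi\rangle|^2$ with
$|\phi\rangle=\sum_j\overline{h_j}\sqrt{\kappa_j}|j\rangle$, and that
$\langle\phi|\phi\rangle\le\kappa_1\le\delta$. The same three
relations hold for Bob.

\subsubsection*{A problem with two answers}
Suppose that Alice holds a number $\alpha\in[0,1]$, that Bob holds
$\beta\in[0,1]$, and that each must answer $\hi$ or $\lo$. They share
a parameter $w\in[\tau,1]$, to which we give the measure
$(1-\tau)\,dw$, of total mass $(1-\tau)^2$. They follow two rules.
\begin{enumerate}
\item If $\alpha w<\tau$, Alice answers $\lo$. Otherwise she answers
$\hi$ with probability $\alpha$ and $\lo$ with probability $1-\alpha$.
\item Bob answers $\hi$ if $w\le\beta$, and $\lo$ otherwise.
\end{enumerate}
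Let $Q$ be the resulting measure on pairs of answers. We claim that it
lies below the law of two independent coins:
\begin{equation}
\begin{aligned}
Q(\hi,\hi)&\le\alpha\beta, &\qquad Q(\hi,\lo)&\le\alpha(1-\beta),\\
Q(\lo,\hi)&\le(1-\alpha)\beta, &\qquad
Q(\lo,\lo)&\le(1-\alpha)(1-\beta).
\end{aligned}
\label{coins}
\end{equation}

The first line holds because Alice answers $\hi$ with probability at
most $\alpha$, while Bob answers $\hi$ and $\lo$ on intervals of
length at most $\beta$ and $1-\beta$. Next, $Q(\lo,\hi)$ vanishes if
$\beta\le\tau$, and otherwise
\[
Q(\lo,\hi)=(1-\tau)\,[\beta-\max(\tau,\alpha\beta)]\le(1-\alpha)\beta .
\]
Finally, with $\bar\beta=\max(\beta,\tau)$, integration gives
\[
Q(\lo,\lo)=(1-\tau)\bigl[1-\bar\beta
-(\alpha-\max(\tau,\alpha\bar\beta))_+\bigr],
\]
that is,
\[
Q(\lo,\lo)=
\begin{cases}
(1-\tau)(1-\bar\beta) & \text{if }\alpha\le\tau,\\
(1-\tau)(1-\alpha)(1-\bar\beta) & \text{if }\alpha\bar\beta\ge\tau,\\
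(1-\alpha)(1-\bar\beta)-(\alpha-\tau)(\bar\beta-\tau)
& \text{if }\alpha\bar\beta<\tau<\alpha .
\end{cases}
\]
Each of these is at most $(1-\alpha)(1-\beta)$, which
proves~(\ref{coins}).

From now on we keep only the values
$w\in[\tau+\varepsilon,1-\varepsilon]$, and call the restricted
measure $\nu$. The inequalities~(\ref{coins}) remain true, and the
mass of $\nu$ is
\begin{equation}
M=(1-\sigma^2-\varepsilon)(1-\sigma^2-3\varepsilon)
\ge F(\sigma)-4\varepsilon .
\label{mass}
\end{equation}

The restriction has a purpose. At fixed $w$, the probability of each
of Alice's answers is now at most $w/\varepsilon$ times its
probability for her coin. Indeed $w/\varepsilon\ge1$, and when
$\alpha w<\tau$ we have $1-\alpha>(w-\tau)/w\ge\varepsilon/w$. For Bob
the corresponding factor is at most $1/(w\varepsilon)$, since he
answers $\hi$ only if $\beta\ge w$, and $\lo$ only if
$1-\beta>1-w\ge\varepsilon$.

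\subsubsection*{Lengths}
Any measurement can be reduced to the preceding problem. Call an
outcome $a$ \emph{long} if $|u_a|^2>\sigma$, and \emph{short}
otherwise. For a long outcome put $\alpha_a=\sigma/|u_a|^2<1$.
By~(\ref{mom}), the numbers $m_a/\alpha_a$ sum to at most 1 over the
long outcomes. In particular the short outcomes have a positive total
weight $m_{\rm s}$.

Using private randomness, Alice selects a long outcome $a$ with
probability $m_a/\alpha_a$ and sets $\alpha=\alpha_a$. With the
remaining probability she selects none and sets $\alpha=0$. She then
applies her rule. If the answer is $\hi$, she announces the selected
outcome. If it is $\lo$, she announces a short outcome $a'$, with
probability $m_{a'}/m_{\rm s}$. Bob does the same with his own
outcomes and his own rule. Call the resulting responses $A_0(a|w)$ and
$B_0(b|w)$.

Had Alice's answer come from a coin of bias $\alpha$, she would have
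announced each outcome $a$ with probability exactly $m_a$, and
likewise for Bob. The bounds of the previous subsection therefore give
\begin{gather}
\int\nu(dw)\,A_0(a|w)B_0(b|w)\le m_am'_b ,
\label{rad}\\
A_0(a|w)\le\frac{w}{\varepsilon}\,m_a,\qquad
B_0(b|w)\le\frac{1}{w\varepsilon}\,m'_b .
\label{dens}
\end{gather}
Moreover Alice announces only outcomes with $|u_a|^2\le\sigma w/\tau$,
and Bob only outcomes with $|u'_b|^2\le\sigma/w$.

For fixed $w$, rescale the vectors as
\[
v_a=(\sqrt\tau/w)^{1/2}\,u_a,\qquad v'_b=(w/\sqrt\tau)^{1/2}\,u'_b .
\]
Then $v_a\cdot v'_b=u_a\cdot u'_b$. For the outcomes that can be
announced,
\begin{equation}
|v_a|^2,\ |v'_b|^2\le\gamma:=\frac{\sigma}{\sqrt\tau},\qquad
1-\gamma\ge\frac{1-\gamma^2}{2}=\frac{\varepsilon}{2\tau}.
\label{gam}
\end{equation}
By~(\ref{mom}) and~(\ref{dens}), for every unit vector $h$,
\begin{equation}
\sum_aA_0(a|w)(h\cdot v_a)^2\le\Lambda,\qquad
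\sum_bB_0(b|w)(h\cdot v'_b)^2\le\Lambda,
\label{lam}
\end{equation}
where $\Lambda=\delta/(\varepsilon\sqrt\tau)$. Note that
$\Lambda\le\delta\varepsilon^{-3/2}\le1$.

\subsubsection*{Directions}
We still have to produce the factor $(1+u_a\cdot u'_b)^2$
in~(\ref{born}). For this we use a classical Gaussian integral. Let
$X,Y$ be standard normal variables with correlation $\cos\vartheta$,
where $0\le\vartheta\le\pi$. In polar coordinates the cube of the
radius has mean $3\sqrt{\pi/2}$, so
\begin{equation}
\E[X_+Y_+^2]=\frac{3\sqrt{\pi/2}}{2\pi}
\int_{\vartheta-\pi/2}^{\pi/2}\cos(\varphi-\vartheta)\cos^2\!\varphi\,
d\varphi=\frac{(1+\cos\vartheta)^2}{2\sqrt{2\pi}} .
\label{gauss}
\end{equation}
It will play the part that a similar integral, with lower powers,
plays in the hidden-variable model of a qubit.\footnote{Kochen and
Specker (1967). Renner and Quintino (2023) use that model to obtain
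the two-qubit local content.}

The second hidden parameter is a standard Gaussian vector
$\xi\in\mathbb{R}^{2N}$, independent of $w$. For $|v|<1$ define the
smooth positive functions
\begin{align*}
f_v(\xi)&=\sqrt{2\pi}\;\E_\omega
\bigl(v\cdot\xi+\sqrt{1-|v|^2}\,\omega\bigr)_+ ,\\
g_v(\xi)&=2\;\E_\omega
\bigl(v\cdot\xi+\sqrt{1-|v|^2}\,\omega\bigr)_+^2 ,
\end{align*}
where $\omega$ is an auxiliary standard normal variable. The quantity
in parentheses is standard normal. Averaging over $\xi$, and
using~(\ref{gauss}) and Jensen's inequality, we find
\begin{equation}
\E f_v=\E g_v=1,\quad \E f_v^2\le\pi,\quad \E g_v^2\le6,\quad
\E[f_vg_{v'}]=(1+v\cdot v')^2 .
\label{fg}
\end{equation}
The gradients are $\nabla f_v=\dot f_v\,v$ and
$\nabla g_v=\dot g_v\,v$. Again by Jensen's inequality, the scalar
factors satisfy $\E\dot f_v^2\le\pi$ and $\E\dot g_v^2\le8$.

We would like to multiply $A_0$ by $f$ and $B_0$ by $g$. This spoils
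the normalization, the new totals being
\[
Z=\sum_aA_0(a|w)f_{v_a}(\xi),\qquad
Z'=\sum_bB_0(b|w)g_{v'_b}(\xi).
\]
Weak entanglement is what makes the damage small. Both totals have
mean~1 at fixed $w$. By the Cauchy--Schwarz inequality
and~(\ref{lam}),
\[
|\nabla Z|^2=\max_{|h|=1}
\Bigl(\sum_aA_0(a|w)\,\dot f_{v_a}\,h\cdot v_a\Bigr)^2
\le\Lambda\sum_aA_0(a|w)\,\dot f_{v_a}^2 ,
\]
and similarly for $Z'$. The Gaussian Poincar\'e inequality states that
$\operatorname{Var}Z\le\E|\nabla Z|^2$ for a continuously
differentiable function of a standard Gaussian
vector.\footnote{Boucheron \emph{et al.} (2013), chapter~3.} It gives
\begin{equation}
\E(1-Z)^2\le\pi\Lambda,\qquad \E(1-Z')^2\le8\Lambda .
\label{var}
\end{equation}

The responses of the model are
\begin{align*}
A(a|w,\xi)&=A_0(a|w)
\Bigl[\frac{f_{v_a}(\xi)}{\max(Z,1)}+(1-Z)_+\Bigr],\\
B(b|w,\xi)&=B_0(b|w)
\Bigl[\frac{g_{v'_b}(\xi)}{\max(Z',1)}+(1-Z')_+\Bigr].
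\end{align*}
They are nonnegative and exactly normalized. Each depends only on
$(w,\xi)$ and on the measurement chosen on its own side. Drawing $w$
from $\nu/M$ thus defines a local distribution $P_L$.

\subsubsection*{Weight of the model}
The two brackets are at most $f_{v_a}+|1-Z|$ and $g_{v'_b}+|1-Z'|$.
By~(\ref{fg}), (\ref{var}) and the Cauchy--Schwarz inequality, the
mean of their product is at most
\[
(1+u_a\cdot u'_b)^2+\sqrt{8\pi\Lambda}+\sqrt{6\pi\Lambda}
+\sqrt{8\pi}\,\Lambda\le(1+u_a\cdot u'_b)^2+15\sqrt\Lambda .
\]
Whenever $A_0B_0\ne0$, eq.~(\ref{gam}) gives
$1+u_a\cdot u'_b\ge\varepsilon/(2\tau)$. The additive error is
therefore a relative error of at most
\[
\frac{60\,\tau^2\sqrt\Lambda}{\varepsilon^2}
\le60\,\delta^{1/2}\varepsilon^{-5/2}\le4\,\delta^{1/7}.
\]
We integrate over $w$ and use~(\ref{rad}) and~(\ref{born}):
\[
MP_L(a,b)\le(1+4\delta^{1/7})\,m_am'_b\,(1+u_a\cdot u'_b)^2
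\le(1+4\delta^{1/7})(1+\delta^2)\,P(a,b).
\]
So~(\ref{dom}) holds for all measurements with
\[
q=\frac{M}{(1+4\delta^{1/7})(1+\delta^2)}
\ge M-5\delta^{1/7}\ge F(\sigma)-17\,\delta^{1/7},
\]
where the last step is~(\ref{mass}). This is the lower bound.

\section{The Bell test}
We now prove the right-hand inequality in~(\ref{main}). Call a
deterministic strategy \emph{admissible} if it never produces a pair
of outcomes of quantum probability zero. When $q>0$, only admissible
strategies can occur in~(\ref{dom}). We will design measurements for
which every admissible strategy almost always returns one particular
outcome on each side. The quantum probability of that pair of outcomes
then bounds $q$.

\subsubsection*{Exclusion of states}
A finite set of nonzero vectors $\phi$ is \emph{antidistinguishable}
if there is a measurement $\{X_\phi\}$ with
$X_\phi|\phi\rangle=0$ for every $\phi$ in the set. Each outcome then
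excludes one of the vectors. The notion is due to Caves, Fuchs and
Schack, and the idea of using it to eliminate deterministic strategies
is taken from Renner and his collaborators.\footnote{Caves \emph{et
al.} (2002); Renner \emph{et al.} (2026).} We need the following
criterion, which for unit vectors with equal weights is a theorem of
Johnston, Russo and Sikora.\footnote{Johnston \emph{et al.} (2025),
theorem~5.1. We include a proof because we use arbitrary weights.}

\medskip\noindent
\emph{If a set is not antidistinguishable, every average
$\rho=\E|\phi\rangle\langle\phi|$ over it satisfies}
\begin{equation}
\tr\sqrt\rho<2\sqrt{\|\rho\|},
\label{excl}
\end{equation}
\emph{where $\|\rho\|$ is the largest eigenvalue of $\rho$.}

\medskip
To see this, consider the sums $\sum_\phi X_\phi$ with $X_\phi\ge0$
and $X_\phi|\phi\rangle=0$. They form a closed convex cone that does
not contain $I$. By separation there is a Hermitian $K$ with
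$\tr K>0$ that is negative semidefinite on each hyperplane
$\phi^\perp$. After subtracting a small multiple of $I$, we may take
it negative definite on each of them. It then has one positive
eigenvalue and all the others are negative. Write
$K=k|\eta\rangle\langle\eta|-G$, where $\eta$ is a unit vector, $G$ is
positive definite on $\eta^\perp$, and $k>\tr G$.

The vector $K^{-1}\phi$ is orthogonal to $\phi^\perp$ for the
Hermitian form $K$. It cannot lie in $\phi^\perp$, where the form is
definite. Since the form has a positive direction, it must be positive
on $K^{-1}\phi$, which means $\langle\phi|K^{-1}|\phi\rangle>0$. Let
$\rho_\perp$ be the compression of $\rho$ to $\eta^\perp$. Averaging
over $\phi$ and applying the Cauchy--Schwarz inequality, we get
\[
\|\rho\|\ge\langle\eta|\rho|\eta\rangle
>k\,\tr(G^{-1}\rho_\perp)
\ge\tr G\;\tr(G^{-1}\rho_\perp)
\ge\bigl(\tr\sqrt{\rho_\perp}\bigr)^2 .
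\]
By the interlacing of eigenvalues,
$\tr\sqrt{\rho_\perp}\ge\tr\sqrt\rho-\sqrt{\|\rho\|}$. This
proves~(\ref{excl}).

\subsubsection*{The measurements}
Fix $t\in(0,1]$ and an integer $d$ with $2^d>N$. For
$c\in\{0,1\}^d$ let $\chi_j(c)=(-1)^{\sum_ij_ic_i}$, where
$j_0,j_1,\dots$ are the binary digits of $j$, lowest first. To each
string $x\in\{\pm1\}^N$ we associate a measurement with outcomes $c$
and one further outcome $*$. Its operators are
$|e_{x,c}\rangle\langle e_{x,c}|$ and $(1-t^2)|0\rangle\langle0|$,
where
\begin{equation}
|e_{x,c}\rangle=2^{-d/2}
\Bigl(t|0\rangle+\sum_{j=1}^Nx_j\chi_j(c)|j\rangle\Bigr).
\end{equation}
They sum to $I$ because the functions $\chi_0=1,\chi_1,\dots,\chi_N$
are orthogonal. If both observers make such measurements,
\begin{equation}
P(*,*)=s_0^2(1-t^2)^2 .
\label{star}
\end{equation}
If one observer obtains $c$, the state of the other system is
proportional to
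\begin{equation}
|\phi(z)\rangle=t|0\rangle+\sum_{j=1}^N\kappa_jz_j|j\rangle,
\qquad z_j=x_j\chi_j(c).
\end{equation}

Each observer's list contains these $2^N$ measurements. It also
contains one excluding measurement for each antidistinguishable subset
of the $2^N$ vectors $\phi(z)$. Both lists are finite.

\subsubsection*{Admissible strategies}
Take an admissible strategy, and let $p$ be the fraction of strings
$x$ for which Alice's outcome is not $*$. Suppose $p>0$. Draw $x$
uniformly among those strings, let $c(x)$ be her outcome, and put
$z_j=x_j\chi_j(c(x))$. The set of vectors $\phi(z)$ obtained in this
way cannot be antidistinguishable. Otherwise Bob's outcome for the
corresponding excluding measurement would exclude one of them, and the
strategy would produce a pair of probability zero. Hence
$\rho=\E|\phi(z)\rangle\langle\phi(z)|$ satisfies~(\ref{excl}). We now
show that this forces $p$ to be small.

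The point is that Alice has little control over the first signs $z_j$.
The numbers $\chi_1(c),\dots,\chi_k(c)$ depend only on the lowest
$\lfloor\log_2k\rfloor+1$ digits of $c$, which take at most $2k$
values. A given value of $(z_1,\dots,z_k)$ is thus compatible with at
most $2k$ values of $(x_1,\dots,x_k)$, and has probability at most
$2k\,2^{-k}/p$. The Shannon entropy of $(z_1,\dots,z_k)$ is therefore
at least $k\ln2-\ln(2k/p)$.

Let $\mu_j=\E[z_j\,|\,z_1,\dots,z_{j-1}]$. A random sign of mean $\mu$
has entropy at most $\ln2-\mu^2/2$, so the chain rule for entropy
yields
\begin{equation}
\sum_{j=1}^k\E\mu_j^2\le2\ln\frac{2k}{p}\qquad(1\le k\le N).
\end{equation}
The $\kappa_j$ are nonincreasing, and summation by parts gives
\begin{equation}
\sum_{j=1}^N\kappa_j\,\E\mu_j^2
\le2\kappa_1\ln\frac2p+2\sum_{k=2}^N\kappa_k\ln\frac{k}{k-1}
\le2\delta\ln\frac{2e}{p}.
\label{abel}
\end{equation}
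In the last step we used the Cauchy--Schwarz inequality and
$\ln^2\frac{k}{k-1}\le\frac1{k-1}-\frac1k$. The dimension has dropped
out of the bound.

Let $W$ be the linear map that sends a function $h$ of $z$ to the
vector $\E[h(z)\phi(z)]$, the functions being given the scalar product
$\E[\overline{h}h']$. Then $WW^\dagger=\rho$, so $\tr\sqrt\rho$ is the
trace norm of $W$. The functions $h_0=1$ and $h_j=z_j-\mu_j$ are
mutually orthogonal and have norm at most~1. The map
$V:|j\rangle\mapsto h_j$ is thus a contraction, and
\begin{equation}
\tr\sqrt\rho\ge\tr(WV)
=t+\sum_{j=1}^N\kappa_j(1-\E\mu_j^2)
\ge t+\sigma-2\delta\ln\frac{2e}{p}.
\end{equation}
On the other hand $\|\rho\|\le\tr\rho=t^2+\delta^2$, so that
$2\sqrt{\|\rho\|}\le2t+\delta^2/t$. Inserting both estimates
in~(\ref{excl}), we obtain
\begin{equation}
p\le p_t:=2e\,\exp\Bigl(-\frac{\sigma-t-\delta^2/t}{2\delta}\Bigr).
\label{pt}
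\end{equation}
This is also true when $p=0$, and by symmetry it holds for Bob.

\subsubsection*{The bound}
Let the two strings be chosen uniformly and independently.
By~(\ref{pt}), every admissible strategy returns $(*,*)$ with
probability at least $1-2p_t$. Averaging~(\ref{dom}) over the strings
and using~(\ref{star}), we get $q(1-2p_t)\le(1-t^2)^2$. Since $q\le1$,
\begin{equation}
\LC(\Psi)\le F(t)+2p_t\qquad\text{for every }t\in(0,1].
\label{up}
\end{equation}

It remains to choose $t$. Put $\sigma_*=\min(\sigma,1)$,
$\ell=\ln(1/\delta)$ and $t=\sigma_*-\delta-2\delta\ell$. We have
$F(\sigma_*)=F(\sigma)$, and $|F'|\le2$ on $[0,1]$. If $t\ge\delta$,
then $\delta^2/t\le\delta$ and so $p_t\le2e\delta$. Eq.~(\ref{up})
then gives
\[
\LC(\Psi)\le F(\sigma)+2\delta+4\delta\ell+4e\delta
\le F(\sigma)+\delta(13+4\ell).
\]
If $t<\delta$, then $\sigma_*<2\delta+2\delta\ell$. In that case
$F(\sigma)\ge1-\delta(4+4\ell)$, and the same bound follows from
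$\LC(\Psi)\le1$. The proof of~(\ref{main}) is complete.

\section{Weakly entangled pairs}
Let Alice and Bob share $n$ copies of
$|\psi_\theta\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$, with
$0<\theta\le\pi/4$. For this state
\[
\sigma=(1+\tan\theta)^n-1,\qquad \delta^2=(1+\tan^2\theta)^n-1 .
\]
Let $n\to\infty$ with $n\theta\to T<\infty$. Then $\delta\to0$ and
$\sigma\to e^T-1$, so~(\ref{main}) gives
\begin{equation}
\lim\LC(\psi_\theta^{\otimes n})=
\begin{cases}
e^{2T}\,(2-e^T)^2 & \text{if }T\le\ln2,\\
0 & \text{if }T\ge\ln2 .
\end{cases}
\label{pairs}
\end{equation}
For $T=\ln(3/2)$, for instance, local parameters can account for nine
runs in sixteen, and for no more.

Suppose instead that each pair is subjected to its own projective
measurements. Multiplying the two-qubit decompositions shows that the
local fraction is at least $(\cos2\theta)^n$, which tends to~1 in the
same limit. The loss in~(\ref{pairs}) is therefore invisible to such
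measurements. The relevant number of pairs is of order $1/\theta$. By
comparison, the three-setting test of Renner and his collaborators
applies when $\cos^n\theta\le1/2$, that is, from about
$2\ln2/\theta^2$ pairs on. Their test is much simpler than ours,
however, and it gives exactly zero rather than a limit.

We can also answer, in the present regime and for general
measurements, the question of Portmann and his collaborators on the
relation with entanglement. The entanglement entropy of the $n$ pairs
is $O(n^{-1}\ln n)$ and tends to zero for every $T$, while the
limit~(\ref{pairs}) takes every value between 0 and~1. A larger $T$,
with $n$ taken large enough, gives a state that has less entropy and
yet a larger nonlocal fraction. The logarithmic negativity, on the
other hand, equals $2\log_2S$ for a pure state.\footnote{Vidal and
Werner (2002).} By~(\ref{law}), the nonlocal fraction of weakly
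entangled states is asymptotically a nondecreasing function of this
one quantity, and it reaches~1 when the logarithmic negativity reaches
two bits.

\section{Conclusion}
The argument based on the singlet shows that local hidden parameters
cannot explain everything. For pure states near a product, we now know
how much they can explain: a fraction $[S(2-S)_+]^2$ of the runs, up
to an error that vanishes with the distance to the product. The other
runs require an instantaneous influence or one of its rivals, although
their statistics allow no signalling. A state can thus be almost
indistinguishable from a product and still leave any prescribed share
of the runs without a local account.

The result has limits. It is asymptotic, and the lower bound
in~(\ref{main}), which we have not tried to optimize, is informative
only for very small $\delta$. The Bell test has a huge number of
settings and relies on probabilities that are exactly zero, so it is
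not an experimental proposal. It also uses general measurements. If
only projective measurements without ancillas are allowed, the lower
bound remains valid, but we have not proved the upper one. Finally, we
have not determined the exact local content at a fixed distance from
the product states, even for general measurements on two qubits.

\section*{References}
Barrett, J., Kent, A. and Pironio, S. (2006),
``Maximally nonlocal and monogamous quantum correlations'',
\textit{Physical Review Letters} \textbf{97}, 170409.

\bibspace
Bell, J. S. (1964),
``On the Einstein-Podolsky-Rosen paradox'',
\textit{Physics} \textbf{1}, 195--200.

\bibspace
Boucheron, S., Lugosi, G. and Massart, P. (2013),
\textit{Concentration Inequalities} (Oxford University Press).

\bibspace
Caves, C. M., Fuchs, C. A. and Schack, R. (2002),
``Conditions for compatibility of quantum-state assignments'',
\textit{Physical Review A} \textbf{66}, 062111.

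\bibspace
Einstein, A., Podolsky, B. and Rosen, N. (1935),
``Can quantum-mechanical description of physical reality be considered
complete?'', \textit{Physical Review} \textbf{47}, 777--780.

\bibspace
Elitzur, A. C., Popescu, S. and Rohrlich, D. (1992),
``Quantum nonlocality for each pair in an ensemble'',
\textit{Physics Letters A} \textbf{162}, 25--28.

\bibspace
Johnston, N., Russo, V. and Sikora, J. (2025),
``Tight bounds for antidistinguishability and circulant sets of pure
quantum states'', \textit{Quantum} \textbf{9}, 1622
(arXiv:2311.17047).

\bibspace
Kochen, S. and Specker, E. P. (1967),
``The problem of hidden variables in quantum mechanics'',
\textit{Journal of Mathematics and Mechanics} \textbf{17}, 59--87.

\bibspace
Marchildon, L. (2019),
``La r\'ealit\'e face \`a la th\'eorie quantique'',
arXiv preprint, June 2019.

\bibspace
Portmann, S., Branciard, C. and Gisin, N. (2012),
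``Local content of all pure two-qubit states'',
\textit{Physical Review A} \textbf{86}, 012104 (arXiv:1204.2982).

\bibspace
Renner, M. J., Lobo, E. P., Konderak, A., Augusiak, R. and
Ac\'{\i}n, A. (2026),
``All pure entangled states can lead to fully nonlocal correlations'',
arXiv:2604.26605.

\bibspace
Renner, M. J. and Quintino, M. T. (2023),
``The minimal communication cost for simulating entangled qubits'',
\textit{Quantum} \textbf{7}, 1149 (arXiv:2207.12457).

\bibspace
Scarani, V. (2008),
``Local and nonlocal content of bipartite qubit and qutrit
correlations'', \textit{Physical Review A} \textbf{77}, 042112
(arXiv:0712.2307).

\bibspace
Vidal, G. and Werner, R. F. (2002),
``Computable measure of entanglement'',
\textit{Physical Review A} \textbf{65}, 032314.
\end{document}
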